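\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\title{Utility Maximization with Continuous Subjective Exchange Ratios, and the Exact Threshold for Stability on the Budget Hyperplane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}

\begin{document}
\maketitle

\begin{abstract}
Hosoya (2024) proved that, for locally Lipschitz subjective exchange ratios, three properties are equivalent: the weak weak axiom together with Ville's axiom, utility maximization, and the stability of all improvement processes. We show that continuity is enough for this equivalence. We then solve the problem, left open in that paper, of whether stability on the budget hyperplane alone characterizes utility maximization. For locally Lipschitz exchange ratios it does. With stability in the sense of Lyapunov, the characterization holds for every modulus of continuity that satisfies Osgood's condition. With three or more commodities, it fails for every other modulus. The main step is to show that, under the weak weak axiom and Osgood's condition, any violation of Ville's axiom can be exhibited in a two-dimensional plane of bundles of equal cost.
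\end{abstract}

\section{Introduction}
A consumer can trade without a utility function. It is enough that, holding a bundle $x$, she assigns a subjective value $g_i(x)$ to each commodity, accepts small trades of positive subjective value, and stops when her subjective exchange ratios agree with the price ratios. Hosoya (2024) determined when such a consumer behaves like a utility maximizer. For locally Lipschitz $g$, this happens exactly when $g$ satisfies the {\bf weak weak axiom} and {\bf Ville's axiom}; the latter excludes closed paths of improving trades. The same axioms are equivalent to the stability of every process by which she might search for her stopping point.

That paper leaves two questions. The first is whether the Lipschitz condition can be replaced by continuity. Its proofs construct indifference curves as unique solutions of differential equations, and continuity does not give uniqueness. The second concerns the budget. When Ville's axiom fails, instability is obtained there by giving the consumer so much income that a cycle of improving trades lies strictly inside her budget set. A consumer who exchanges goods at market prices, however, stays on her budget hyperplane. Whether stability on budget hyperplanes is enough for utility maximization is posed as an open problem in Section 4 of that paper.

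We answer both questions. The static and the dynamic characterizations hold for every continuous $g$ (Theorems \ref{T1} and \ref{T2}). The utility function may be discontinuous, but its upper contour sets are still bounded by $C^1$ surfaces orthogonal to $g$.

The second question is harder, because a budget hyperplane may leave very little room. With three commodities it is a plane, where no local integrability condition is visible away from the stopping point. Nevertheless, we prove that if $g$ satisfies the weak weak axiom and has an Osgood modulus of continuity, then any failure of Ville's axiom produces a cycle in a two-dimensional plane inside a budget hyperplane (Theorem \ref{T3}). This leads to the characterization of utility maximization by stability on budget hyperplanes (Theorem \ref{T4}). The regularity assumption is exact. For every non-Osgood modulus, there is a consumer who satisfies the weak axiom and is stable on every budget hyperplane, but maximizes no weak order (Theorem \ref{T5}).

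Section 2 contains the definitions. Subsections 3.1 and 3.2 treat the static and dynamic theories for continuous $g$, Subsection 3.3 treats budget hyperplanes, and Subsection 3.4 shows that the results are sharp. We discuss earlier work in Section 4 and conclude in Section 5. The proofs are collected in Section 6.

\section{Notation and Definitions}
Let $n\ge 2$ and $\Omega=\mathbb{R}^n_{++}$. We write $x\ll x'$ if $x'-x\in\Omega$, and $\tilde x=(x_1,...,x_{n-1})$. A function $u$ is {\bf increasing} if $x\ll x'$ implies $u(x)<u(x')$. For $p\in\mathbb{R}^n_+\setminus\{0\}$ and $m>0$, put
\[\Delta(p,m)=\{x\in\Omega\mid p\cdot x\le m\},\qquad H(p,m)=\{x\in\Omega\mid p\cdot x=m\}.\]
For a binary relation $\succsim$ on $\Omega$ with strict part $\succ$, let $f^{\succsim}(p,m)$ be the set of $x\in\Delta(p,m)$ such that no $x'\in\Delta(p,m)$ satisfies $x'\succ x$. We write $f^u$ if $\succsim$ is represented by $u$. A {\bf weak order} is a complete and transitive relation. It is {\bf continuous} if it is closed in $\Omega^2$, and {\bf upper semi-continuous} if each set $\{x\mid x\succsim w\}$ is closed in $\Omega$. A relation satisfies the {\bf LNST condition} if, whenever $x\succsim w$, every neighborhood of $x$ contains some $x'\succ w$.

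A consumer is described by a function $g:\Omega\to\mathbb{R}^n_+\setminus\{0\}$, and her stopping points are
\[f^g(p,m)=\{x\in H(p,m)\mid g(x)=\lambda p\mbox{ for some }\lambda>0\}.\]
The {\bf domain} of $f^g$ consists of the $(p,m)$ for which this set is nonempty, and $f^g$ is {\bf single-valued} if the set never has two elements. We call $(g(x),g(x)\cdot x)$ the {\bf budget of $x$}.

The {\bf weak weak axiom} requires that $g(x)\cdot x'\le g(x)\cdot x$ imply $g(x')\cdot x\ge g(x')\cdot x'$. The {\bf weak axiom} requires in addition that the conclusion be strict if $x'\neq x$. A piecewise $C^1$ path $x:[0,T]\to\Omega$, $T>0$, is {\bf improving} if $g(x(t))\cdot\dot x(t)>0$ for all $t$, where at endpoints and corners this is required of each one-sided derivative. A closed improving path is a {\bf Ville curve}, and {\bf Ville's axiom} says that none exists.\footnote{Hosoya (2024) imposes no condition at corners. For Osgood continuous $g$, and so for locally Lipschitz $g$, the two versions of the axiom are equivalent: the continuous function in II) of Theorem \ref{T1} increases strictly along each smooth piece. For general continuous $g$ the condition at corners is needed; see the end of Subsection 6.8.}

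A {\bf modulus} is a continuous, concave, nondecreasing function $\omega:\mathbb{R}_+\to\mathbb{R}_+$ that vanishes exactly at $0$. We say that $g$ {\bf has modulus} $\omega$ if on each compact subset of $\Omega$ there is a constant $C$ with $\|g(x)-g(x')\|\le C\omega(\|x-x'\|)$. The modulus is {\bf Osgood} if
\[\int_0^1\frac{dr}{\omega(r)}=+\infty,\]
and $g$ is {\bf Osgood continuous} if it has such a modulus. Moduli that equal $r$ or $r\log(1/r)$ near $0$ are Osgood. Those that equal $r\log^2(1/r)$ or $r^a$ with $0<a<1$ are not.

\section{Main Results}
\subsection{Static Theory: Continuous Exchange Ratios}
We say that $u:\Omega\to\mathbb{R}$ has {\bf property (F$_0$)} if it is increasing and lower semi-continuous and, for every $c$, the boundary of $\{u>c\}$ in $\Omega$ is either empty or an $n-1$ dimensional $C^1$ manifold to which $g$ is everywhere orthogonal. If $u$ is continuous and increasing, this boundary is $u^{-1}(c)$. Thus, for locally Lipschitz $u$, this is property (F) of Hosoya (2024).

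\begin{thm}\label{T1}
Let $g$ be continuous.
\begin{enumerate}[I)]
\item The weak weak axiom holds if and only if $f^g=f^{\succsim}$ for a complete relation $\succsim$ with the LNST condition.
\item Ville's axiom holds if and only if some $u$ has property (F$_0$). If $g$ is Osgood continuous, $u$ can be chosen continuous.
\item The following are equivalent.
\begin{enumerate}[1)]
\item The weak weak axiom and Ville's axiom hold.
\item Some quasi-concave function has property (F$_0$).
\item $f^g=f^{\succsim}$ for some weak order $\succsim$.
\end{enumerate}
In this case, every $u$ with property (F$_0$) is quasi-concave and satisfies $f^g=f^u$.
\item Under the conditions of III), the weak axiom, the single-valuedness of $f^g$, and the strict quasi-concavity of such a $u$ are equivalent.
\end{enumerate}
\end{thm}

For upper semi-continuous preferences, continuity becomes part of the characterization, and no regularity need be assumed.

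\begin{cor}\label{C1}
Let $g$ be any function such that $f^g$ is single-valued. Then $f^g=f^{\succsim}$ for an upper semi-continuous weak order if and only if $g/\|g\|$ is continuous and satisfies the weak weak axiom and Ville's axiom.
\end{cor}

\noindent{\bf Remarks on Theorem \ref{T1}}. When $g$ is only continuous, indifference curves can merge and split. We therefore work with the set of bundles that can be reached from a given bundle by improving trades. This set involves no choice among solutions of a differential equation, and its boundary turns out to be a $C^1$ surface orthogonal to $g$. Two such surfaces may touch, and then the utility function may jump.

\subsection{Dynamic Theory: Stability on the Budget Set}
Let $f^g$ be single-valued, and let $f^g(p,m)=\{x^*\}$. An {\bf improvement direction function} is a continuous $h:\Omega\to\mathbb{R}^n$ such that $g\cdot h>0$ on $\Delta(p,m)\setminus\{x^*\}$ and $p\cdot h\le 0$ on $H(p,m)$. The associated {\bf improvement process} is the equation
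\[\dot x(t)=h(x(t))\]
on the state space $B=\Delta(p,m)$. Initial values and solutions are always taken in the state space, since nothing is required of $h$ outside the budget set. The process is
\begin{itemize}
\item {\bf locally stable} if, from each initial value near $x^*$, a solution on $\mathbb{R}_+$ exists and all such solutions converge to $x^*$;
\item {\bf compact stable} if every solution on $\mathbb{R}_+$ that stays in a compact subset of $\Omega$ converges to $x^*$;
\item {\bf Lyapunov stable} if, for each neighborhood of $x^*$, all solutions that start close enough to $x^*$ remain in it.
\end{itemize}
The first two notions are those of Hosoya (2024). ``Every process'' refers to all $(p,m)$ in the domain of $f^g$ and all $h$.

\begin{thm}\label{T2}
Let $g$ be continuous and $f^g$ single-valued. The weak weak axiom and Ville's axiom hold if and only if every improvement process is locally and compact stable. In this case, every improvement process is also Lyapunov stable.
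\end{thm}

\subsection{Dynamic Theory: Stability on the Budget Hyperplane}
If an improvement direction function satisfies $p\cdot h=0$ on $H(p,m)$, we may take $B=H(p,m)$ as the state space. We call the result a {\bf balanced process}, and define the three notions of stability in the same way. Balanced processes can follow only those Ville curves that lie in a budget hyperplane. The next theorem, our central result, provides such curves.

\begin{thm}\label{T3}
Let $g$ be Osgood continuous and satisfy the weak weak axiom. If Ville's axiom fails, then for some $(p,m)$ in the domain of $f^g$, there is a Ville curve in $H(p,m)$ that lies in a two-dimensional affine plane.
\end{thm}

Without the weak weak axiom, the answer depends on the number of commodities. For $n=2$ there are no Ville curves at all.

\begin{prop}\label{P1}
\begin{enumerate}[I)]
\item If $n\ge 4$ and $g$ is locally Lipschitz and violates Ville's axiom, then some $H(p,m)$ with $p\gg 0$ contains a Ville curve. If $f^g$ is single-valued, $(p,m)$ can be taken in its domain.
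\item For $n=3$, the function $g(x)=(x_2,2x_1,1)$ violates Ville's axiom, but no plane contains a Ville curve.
\end{enumerate}
\end{prop}

In spite of the last example, stability on budget hyperplanes characterizes utility maximization for every $n$.

\begin{thm}\label{T4}
Let $f^g$ be single-valued.
\begin{enumerate}[I)]
\item If $g$ is locally Lipschitz, then the weak weak axiom and Ville's axiom hold if and only if every balanced process is locally and compact stable.
\item If $g$ is Osgood continuous, then these axioms hold if and only if every balanced process is Lyapunov and compact stable. In this case, every balanced process is also locally stable.
\end{enumerate}
\end{thm}

\noindent{\bf Remarks on Theorem \ref{T4}}. Part I) is the statement left open in Hosoya (2024). The accompanying question there, whether a violation of Ville's axiom yields a Ville curve in a budget hyperplane, is answered by Theorem \ref{T3} and Proposition \ref{P1}. In economic terms, an Osgood continuous consumer who satisfies the weak weak axiom but maximizes no utility can be led around a cycle of improvements at fixed prices and income. Combinations of just two trades, each of zero market value, suffice.

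\subsection{Sharpness of Osgood's Condition}
\begin{thm}\label{T5}
Let $\omega$ be a modulus that is not Osgood.
\begin{enumerate}[I)]
\item For each $n\ge 3$, there is $g:\Omega\to\mathbb{R}^n_{++}$ with modulus $\omega$ such that the weak axiom holds, no hyperplane contains a Ville curve, and every balanced process is stable in all three senses, but $f^g\neq f^{\succsim}$ for every weak order $\succsim$.
\item For each $n\ge 2$, there is $g:\Omega\to\mathbb{R}^n_{++}$ with modulus $\omega$ such that the weak axiom and Ville's axiom hold, but $f^g\neq f^{\succsim}$ for every continuous weak order $\succsim$.
\end{enumerate}
\end{thm}

\noindent{\bf Remarks on Theorem \ref{T5}}. For $n\ge3$, each of Theorem \ref{T3} and II) of Theorem \ref{T4} therefore holds for all $g$ with modulus $\omega$ if and only if $\omega$ is Osgood. The same is true of the continuity assertion in Theorem \ref{T1}. In the example for I), an indifference surface is slit open along a thin ring, and the indifference curves spiral inside the slit. Every Ville curve must go around the ring, which is bent so that no hyperplane contains such a curve.

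\section{Comparison with Related Literature}
The model is that of Hosoya (2024), and our Theorems \ref{T1} and \ref{T2} extend the equivalences in Theorems 1 and 2 there. The Lipschitz regularity and the uniqueness of the utility function proved there are not asserted here; by Theorem \ref{T5}, even continuity can fail. We borrow from that paper the vector field (\ref{h0}), the short argument with the LNST condition, and the idea of turning a Ville curve into a periodic solution. The axiom itself is due to Ville (1946), and Hurwicz and Richter (1979) related it to Antonelli symmetry in the differentiable case.

Revealed preference theory obtains utility functions from axioms on finite cycles, without regularity. Reny (2015) showed that any data set satisfying the generalized axiom has a quasi-concave rationalization. Crouzeix, Eberhard, and Ralph (2016) integrated cyclically pseudomonotone maps. De Pascale and Pegon obtained quasi-convex potentials for cyclically quasi-monotone maps, first in the locally Lipschitz nonvanishing case (2025) and then in general (2026). Since our two axioms exclude cycles of strict revealed preference, the existence of some quasi-concave rationalization is close to these results. Theorem \ref{T1} also gives the equality $f^g=f^u$, the $C^1$ surfaces, and the meaning of each axiom separately. These works assume that there are no cycles anywhere in the space, whereas Theorem \ref{T3} deduces this from the absence of cycles in planes.

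Mas-Colell (1977) showed that demand need not determine preferences when Lipschitz conditions fail. Yao (2020) proved a Frobenius theorem for log-Lipschitz subbundles that are involutive in the sense of distributions. We use no such theorem for Theorem \ref{T3}, whose hypothesis concerns only the signs of $g\cdot\dot x$ along plane curves. Lemma \ref{L5} may be regarded as a quantitative, cyclic counterpart of the fact that an operator is monotone if all its constant perturbations are quasi-monotone; see Aussel, Corvellec, and Lassonde (1994).

Several tools come from elsewhere. That the set reachable by positive transversals is bounded by leaves is an idea from foliation theory (Novikov, 1965). The series (\ref{u}) is a standard device of utility theory (Rader, 1963). The map $w\mapsto w+G(w)$ in Lemma \ref{L5} is that of Minty (1962), and the normalization and compactness scheme in that lemma is customary in regularity theory. The subdivision in Lemma \ref{L6} is Goursat's, from the proof of Cauchy's theorem.

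\section{Conclusion}
The equivalence of the two axioms, utility maximization, and stability on budget sets needs only continuous subjective exchange ratios. If the consumer must stay on her budget hyperplane, the equivalence survives under Osgood's condition and, with three or more commodities, under no weaker condition on the modulus. One point remains undecided: we do not know whether local stability can replace Lyapunov stability in II) of Theorem \ref{T4} when $g$ is not locally Lipschitz. Lyapunov stability is used there only to obtain the weak weak axiom.

\section{Proofs}
\subsection{Mathematical Preliminary}
The letter $C$ denotes positive constants that may change from line to line, and $|U|$ is the Lebesgue measure of $U$. Besides textbook results, such as the theorems of Sard, Rademacher, and Tietze, we use the following three facts.

\begin{fact}\label{F1}
An initial value problem $\dot z=k(t,z)$ with continuous $k$ has a solution, which can be continued as long as it stays in a compact subset of the domain. The solution is unique if, locally, $\|k(t,z)-k(t,z')\|\le C\omega(\|z-z'\|)$ for an Osgood modulus $\omega$. (Hartman, 1964, Chapters II and III.)
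\end{fact}

A set $\Gamma\subset\mathbb{R}^2\times\mathbb{R}^2$ is {\bf monotone} if $(b-b')\cdot(w-w')\ge0$ for all $(w,b),(w',b')\in\Gamma$. A map is monotone if its graph is.

\begin{fact}\label{F2}
Let $\Gamma$ be monotone, and suppose that its first projection contains an open set $U$. For almost every $w_0\in U$, there are a vector $a$ and a matrix $D$ such that $b=a+D(w-w_0)+o(\|w-w_0\|)$ as $w\to w_0$, uniformly over $(w,b)\in\Gamma$. (Mignot, 1976; see also Alberti and Ambrosio, 1999. Apply their theorem to a maximal monotone extension.)
\end{fact}

\begin{fact}\label{F3}
A locally Lipschitz $g$, regarded as the form $\sum_ig_idx_i$, satisfies Ville's axiom if and only if $g\wedge dg=0$ almost everywhere. (Hosoya, 2024, Theorem 3.)
\end{fact}

We often use the coordinates
\[y=\tilde x/x_n\in Y=\mathbb{R}^{n-1}_{++},\qquad z=-1/x_n<0.\]
This change of variables is projective, so it preserves segments and planes. Rays from the origin become vertical lines. Put $F(y,z)=-\tilde g(x)/(g(x)\cdot x)$. Direct computation gives $|F_i|\le|z|/y_i$ and
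\begin{equation}\label{id}
z'-z-F(y,z)\cdot(y'-y)=\frac{g(x)\cdot(x'-x)}{x_n'\,g(x)\cdot x}.
\end{equation}
Thus a path is improving if and only if $\dot z>F\cdot\dot y$, and the budget hyperplane of $x$ is the hyperplane through $(y,z)$ with slope $F(y,z)$. If $g$ has modulus $\omega$, so does $F$.

A {\bf lift} of a polygonal path $y(t)$ in $Y$ is a solution of $\dot z=F(y,z)\cdot\dot y$. The bound on $F_i$ controls $\log|z|$, so lifts exist along the whole path, from any initial height. An {\bf integral surface} is the graph of a $C^1$ function $\psi:Y\to\,]-\infty,0[$ such that $\nabla\psi(y)=F(y,\psi(y))$.

Finally, for given $(p,m)$, put
\begin{equation}\label{h0}
h_0(x)=g(x)-\frac{p\cdot x}{m}\,\frac{p\cdot g(x)}{\|p\|^2}\,p.
\end{equation}
Then $p\cdot h_0=0$ on $H(p,m)$, and $g\cdot h_0>0$ on $\Delta(p,m)\setminus f^g(p,m)$ by the Cauchy--Schwarz inequality. So, for continuous $g$, an improving segment in $\Delta(p,m)$ starts at each point of the latter set.

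\subsection{Proof of Fundamental Lemmas}
In this subsection $g$ is continuous. We write $x\lhd x'$ if an improving path leads from $x$ to $x'$, and put $I(x)=\{x'\mid x\lhd x'\}$. The relation $\lhd$ is transitive and contains $\ll$. It is open, because adding a small affine function of time to an improving path keeps it improving. In the same way, the endpoints of an improving path in a hyperplane can be perturbed within that hyperplane.

We call $[x^*,w]$, where $w\ne x^*$, an {\bf escape segment} if $g(x)\cdot(w-x^*)$ is zero at $x=x^*$ and positive at its other points. It lies in the budget hyperplane of $x^*$.

\begin{lem}\label{L1}
\begin{enumerate}[i)]
\item The weak weak axiom fails if and only if there are $x,x+v\in\Omega$ with $g(x)\cdot v<0<g(x+v)\cdot v$. Any such segment $[x,x+v]$ contains an escape segment.
\item Under the weak axiom, if $w\neq x$ and $g(x)\cdot w\le g(x)\cdot x$, then every neighborhood of $[w,x]$ contains an improving path from $w$ to $x$.
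\end{enumerate}
\end{lem}

\begin{proof}
A violation of the weak weak axiom is a pair with $g(x)\cdot(x'-x)\le0<g(x')\cdot(x'-x)$. Replacing $x'$ with $\mu x'$, for $\mu<1$ near $1$, makes both inequalities strict. An escape segment begins at the last zero of $g\cdot v$ on $[x,x+v]$. This proves i).

For ii), the weak axiom gives $g(w')\cdot(x-w')>0$ for each $w'\neq x$ in the budget set of $x$. Hence the segment from $w$ to $\mu(w+x)/2$ is improving for $\mu=1$, and so for $\mu$ near $1$. If $\mu<1$, its endpoint costs strictly less than $x$, so the segment from there to $x$ is improving, including at $x$.
\end{proof}

\begin{lem}\label{L2}
\begin{enumerate}[i)]
\item An improving path that starts on or above an integral surface is strictly above it at all later times. Hence Ville's axiom holds if every point lies on an integral surface, and in particular if $n=2$.
\item Let $U$ be a nonempty, proper, open subset of $\Omega$ such that $x\in U$ and $x\ll x'$ imply $x'\in U$. Then $U=\{z>\psi(y)\}$ for a continuous $\psi$, and the following are equivalent: a) $I(x)\subset U$ for all $x\in U$; b) $\partial U$ is an integral surface; c) $\partial U$ is a $C^1$ hypersurface orthogonal to $g$.
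\item Under the weak weak axiom, a set $U$ with these properties is convex in the original coordinates.
\end{enumerate}
\end{lem}

\begin{proof}
Along an improving path, $z-\psi(y)$ has positive one-sided derivatives at each of its zeros. This gives the first claim of i). If $n=2$, lifts provide an integral surface through every point.

For ii), each ray contains points that dominate a given point of $U$, and points dominated by a given point outside $U$. So $U=\{z>\psi(y)\}$ with $-\infty<\psi<0$. As $U$ is open, $\psi$ is upper semi-continuous. A point $x$ below the graph satisfies $x\ll ax\notin U$ for some $a>1$, and so has a neighborhood disjoint from $U$. Thus $\psi$ is continuous.

Conditions b) and c) are equivalent by (\ref{id}) and the implicit function theorem, since $g(x)\cdot x>0$. By i), b) implies a). Assume a). Fix $y^0$ and $\varepsilon>0$, and put $a=F(y^0,\psi(y^0))$. For distinct $y,y'$ near $y^0$ and small $\delta>0$, the segment from $(y,\psi(y)+\delta)$ to
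\[(y',\ \psi(y)+\delta+a\cdot(y'-y)+\varepsilon\|y'-y\|)\]
is improving. Letting $\delta\to0$ yields $\psi(y')-\psi(y)-a\cdot(y'-y)\le\varepsilon\|y'-y\|$. Exchanging $y$ and $y'$ gives the opposite bound. So $\nabla\psi(y^0)=a$, and b) holds.

For iii), consider an integral surface and a segment $x(s)=x+sv$, $0\le s\le1$. Let $\rho(s)>0$ be the number for which $\rho(s)x(s)$ is on the surface. Then $\rho$ is $C^1$, and $g\cdot(\rho'x(s)+\rho v)=0$ at that point. Therefore
\begin{equation}\label{sign}
\operatorname{sign}\big(g(\rho(s)x(s))\cdot v\big)=-\operatorname{sign}\rho'(s).
\end{equation}
If the surface is $\partial U$ and $U$ is not convex, we can arrange that $\rho(0),\rho(1)<1\le\max\rho$. By Sard's theorem, $\rho$ has a regular value $a$ with $\rho(0),\rho(1)<a<1$. Let $s_1<s_2$ be the first and last solutions of $\rho(s)=a$. Then (\ref{sign}) gives $g(ax(s_1))\cdot v<0<g(ax(s_2))\cdot v$, contrary to the weak weak axiom.
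\end{proof}

Suppose that Ville's axiom holds. Then $x\notin I(x)$, while $ax\in I(x)$ for $a>1$. By Lemma \ref{L2}, $\partial I(x)$ is an integral surface through $x$. Take a dense sequence $(w_k)$ in $\Omega$ and define
\begin{equation}\label{u}
u^*(x)=\sum_{k:\ w_k\lhd x}2^{-k}.
\end{equation}
This function is lower semi-continuous, and it is continuous at every point outside $\bigcup_k\partial I(w_k)$. If $x\lhd x'$, some $w_k$ satisfies $x\ll w_k\lhd x'$, and $w_k\lhd x$ is impossible. Hence $x\lhd x'$ implies $u^*(x)<u^*(x')$. By Lemma \ref{L2}, $u^*$ has property (F$_0$).

\begin{lem}\label{L3}
Assume the weak axiom, and consider an improvement process or a balanced process with state space $B$. Suppose that $B$ contains no Ville curve, and that some neighborhood of $x^*$ in $\Omega$ contains none. Then the process is stable in all three senses.
\end{lem}

\begin{proof}
A solution is improving as long as it avoids $x^*$. Suppose that Lyapunov stability fails. For any small $r>0$, we can then cut out of solutions improving paths from $x_k$ to $x_k'$ in the closed ball of radius $r$ about $x^*$, where $x_k\to x^*$, $x_k'\to w\in B$, and $\|w-x^*\|=r$. Perturbing the path from $w$ to $x^*$ in Lemma \ref{L1} gives an improving path from $x_k'$ to $x_k$ for large $k$. We get a Ville curve within distance $2r$ of $x^*$, a contradiction. In particular, a solution that reaches $x^*$ stays there.

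Suppose that a solution stays in a compact set and that $x(t_k)\to w\neq x^*$ with $t_k\to\infty$. It never meets $x^*$. Choose $c>0$ and a small ball $V$ about $w$ such that $g(x')\cdot h(x'')\ge c$ for $x',x''\in V$. For some $\tau>0$ and all large $k$, the solution is in $V$ during $[t_k,t_k+\tau]$, and so $g(x')\cdot(x(t_k+\tau)-x(t_k))\ge c\tau$ on $V$. For large $k$ and $l$ with $t_l>t_k+\tau$, the segment from $x(t_l)$ to $x(t_k+\tau)$ is thus improving. It closes a Ville curve in $B$. This contradiction proves compact stability.

Local solutions in $H(p,m)$ exist by Fact \ref{F1}. For $B=\Delta(p,m)$, solve $\dot x=h(\pi(x))$, where $\pi$ is the orthogonal projection onto $\{p\cdot x\le m\}$. The solution stays in $B$ because $p\cdot\dot x\le0$ whenever $p\cdot x>m$. By Lyapunov stability, solutions starting near $x^*$ stay in a compact set and extend to $\mathbb{R}_+$. Local stability now follows from compact stability.
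\end{proof}

\begin{lem}\label{L4}
Let $f^g$ be single-valued.
\begin{enumerate}[i)]
\item If there is a Ville curve, some improvement process is not compact stable. If there is one in $H(p,m)$ with $(p,m)$ in the domain, some balanced process is not compact stable.
\item For any escape segment $[x^*,w]$, there is a balanced process for the budget of $x^*$ such that, from each point of $]x^*,w[$, a solution runs along the segment to $w$. If $g$ is locally Lipschitz, so is $h$.
\item If Ville's axiom holds and the weak weak axiom fails, then for some $(p,m)$ in the domain, no process of either kind is locally stable.
\end{enumerate}
\end{lem}

\begin{proof}
For the first claim of i), take the budget of a point that strictly dominates the whole curve, so that $p\cdot x<m$ on the curve. In either case, a sufficiently fine inscribed polygon is a Ville curve. Subdivide its edges so that any two coincide or meet at most at endpoints. Coinciding edges have the same orientation, since opposite directions cannot both be improving. A shortest directed cycle of this finite graph is a simple closed improving polygon. Round each corner by a small parabolic arc, whose tangents are convex combinations of the two adjacent edge vectors. We obtain a simple closed $C^1$ Ville curve $\gamma$ in the convex hull of the original curve.

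By Tietze's theorem, its velocity extends to a continuous field $h_1$ on $\Omega$, with values in $p^\perp$ in the second case. Take a continuous $\chi:\Omega\to[0,1]$ that equals $1$ on $\gamma$ and is supported where $g\cdot h_1>0$, and in the first case also where $p\cdot x<m$. Then $h=\chi h_1+(1-\chi)h_0$ defines a process of the required kind, and $\gamma$ is a periodic solution.

For ii), put $v=w-x^*$ and $h(x)=(g(x)\cdot v)v+\operatorname{dist}(x,[x^*,w])\,h_0(x)$.

For iii), take $[x,x+v]$ as in Lemma \ref{L1}, and let $\rho_k$ be the function in (\ref{sign}) for the surface $\partial I(w_k)$. Choose a common regular value $a$ of all the $\rho_k$, so near $1$ that $[ax,a(x+v)]$ still contains an escape segment $[x^*,w]$. Since $g(x^*)\cdot v=0$, (\ref{sign}) shows that $x^*$ lies on none of these surfaces. So $u^*$ is continuous at $x^*$. It increases strictly along $]x^*,w]$, and thus $u^*(x_0)>u^*(x^*)$ for every $x_0$ there. A solution from $x_0$ stays in $\{u^*\ge u^*(x_0)\}$, whose closure does not contain $x^*$.
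\end{proof}

The next two lemmas are the core of Theorem \ref{T3}. Let $Q_0=[0,1]^2$. For a smooth map $G:Q_0\to\mathbb{R}^2$ and a measurable $U\subset Q_0$, put
\[c(U)=\int_U(\partial_1G_2-\partial_2G_1)\,dw.\]
A {\bf $\delta$-loop} of $G$ is a closed piecewise $C^1$ curve $\gamma$ in $Q_0$ such that, for some $w^*\in Q_0$ and for all one-sided derivatives,
\[(G(w^*)-G(\gamma(t)))\cdot\dot\gamma(t)\ge\delta\|\dot\gamma(t)\|>0.\]

\begin{lem}\label{L5}
There is an absolute constant $A\ge1$ with the following property. If $G$ is smooth, monotone, and $1$-Lipschitz, and $|c(Q_0)|\ge\kappa$ with $0<\kappa\le1/2$, then $G$ has a $\kappa^A$-loop.
\end{lem}

\begin{proof}
For a parallelogram $Q=b+MQ_0\subset Q_0$ with $\det M>0$, define
\[G_Q(w)=M^TG(b+Mw),\qquad d(Q)=\operatorname{diam}G_Q(Q_0).\]
The number $d(Q)$ does not depend on the choice of the vertex $b$. The map $G_Q$ is monotone, and its circulation around $Q_0$ is $c(Q)$. Pairing opposite sides gives $|c(Q)|\le2d(Q)$. We proceed in three steps; the first two do not use the Lipschitz bound.

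\medskip\noindent{\bf Step 1}. {\it If $G$ is smooth and monotone and $d(Q_0)=1$, then $\sum_Qd(Q)\le36\pi$, where $Q$ ranges over the dyadic squares of any fixed side $\rho=2^{-j}$.}

Let $T(w)=w+G(w)$. By monotonicity, $\|T(w)-T(w')\|$ is at least $\|w-w'\|$ and at least $\|G(w)-G(w')\|$. Since $T(Q)$ is connected, its open $\rho/2$-neighborhood has area at least $\rho\operatorname{diam}T(Q)\ge d(Q)$; to see this, slice it perpendicularly to a diameter. Two such neighborhoods can meet only if the squares touch, so each point lies in at most four of them. They all lie in one disc of radius $3$, and the claim follows.

\medskip\noindent{\bf Step 2}. {\it There is $\varepsilon\in\,]0,1/8]$ with the following property. If $G$ is smooth and monotone, $d(Q_0)=1$, $\kappa=|c(Q_0)|>0$, and
\begin{equation}\label{max}
|c(Q)|\le2\kappa|Q|^{1/2-\varepsilon}d(Q)^{1/2}\quad\mbox{for all parallelograms }Q\subset Q_0,
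\end{equation}
then $G$ has an $\varepsilon\kappa$-loop.}

Suppose not. Take counterexamples $G_k$ with $1/8\ge\varepsilon_k\to0$, and write $c_k,d_k,\kappa_k$ accordingly. Note that $\kappa_k\le2$. If a family of dyadic squares of side $2^{-j}$ has total area $a$, then (\ref{max}), Step 1, and the Cauchy--Schwarz inequality give
\begin{equation}\label{ui}
\sum_Q|c_k(Q)|/\kappa_k\le C4^{j\varepsilon_k}\sqrt a.
\end{equation}
Pass to a subsequence such that $c_k(Q)/\kappa_k$ has a limit $\nu(Q)$ for each dyadic square. The functions equal to $\nu(Q)/|Q|$ on the squares of side $2^{-j}$ form a martingale. It is uniformly integrable, by the limit of (\ref{ui}). Hence there is $\theta\in L^1(Q_0)$ with $\nu(Q)=\int_Q\theta$ for all dyadic $Q$, and $|\int_{Q_0}\theta|=1$.

We claim that if $U_k\subset Q_0$ are Jordan domains whose boundaries have uniformly bounded length, then
\begin{equation}\label{conv}
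c_k(U_k)/\kappa_k-\int_{U_k}\theta\to0.
\end{equation}
Decompose $U_k$ into the maximal closed dyadic squares that it contains. The parent of each such square meets $\partial U_k$, so those of side $2^{-j}$ have total area at most $C2^{-j}$. By (\ref{ui}), they contribute at most $C2^{-j/4}$ to either term of (\ref{conv}), uniformly in $k$. These bounds are summable, and there are only finitely many squares of each size. This proves (\ref{conv}).

Subtracting constants, we assume that $\|G_k\|\le1$. Along a subsequence, the graphs converge in the Hausdorff metric to a monotone set whose first projection is $Q_0$. Choose an interior Lebesgue point of $\theta$ at which $\theta\neq0$ and the conclusion of Fact \ref{F2} holds, and translate it to $0$. Then for each $\sigma>0$, each sufficiently small $\rho>0$, and all $k$ that are sufficiently large depending on $\rho$,
\begin{equation}\label{lin}
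\|G_k(w)-G_k(0)-Dw\|\le\sigma\rho\quad\mbox{if }\|w\|\le\rho.
\end{equation}
Write $D=S+\tau J$, where $J$ is the rotation by $\pi/2$ and $S$ is symmetric. By monotonicity, $S$ is positive semi-definite. There are three cases.

{\it Case 1: $\tau\neq0$.} For $t>0$, the nonzero solutions of $\dot\gamma=J(S+tI)\gamma$ trace ellipses, and
\[D\gamma\cdot\dot\gamma=\tau\,\gamma\cdot(S+tI)\gamma+tS\gamma\cdot J\gamma,\qquad|tS\gamma\cdot J\gamma|\le\sqrt{t\|S\|}\ \gamma\cdot(S+tI)\gamma.\]
Taking $t$ small and reversing the orientation if necessary, we get an ellipse $\gamma$ in the unit disc with $-D\gamma\cdot\dot\gamma\ge2\sigma\|\dot\gamma\|$ for some $\sigma>0$. By (\ref{lin}), for a fixed small $\rho$, the curve $\rho\gamma$ is a $\sigma\rho$-loop of $G_k$ for all large $k$. This is impossible because $\varepsilon_k\kappa_k\to0$.

{\it Case 2: $\tau=0$ and $S$ is singular.} Take a positively oriented orthonormal basis $v_1,v_2$ with $Sv_2=0$. For $0<t<1$, let $Q$ be the rectangle spanned at $0$ by $t\rho v_1/2$ and $\rho v_2/2$. By (\ref{lin}) with $\sigma=t^2$, we have $d_k(Q)\le Ct^2\rho^2\le Ct|Q|$ for large $k$, where $C$ depends only on $S$. Then (\ref{max}) and (\ref{conv}) give $|\int_Q\theta|\le C\sqrt t\,|Q|$. Letting $\rho\to0$ and then $t\to0$ yields $\theta(0)=0$, a contradiction.

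{\it Case 3: $\tau=0$ and $S$ is positive definite.} Use the coordinates
\[w=\rho\mu sS^{-1/2}(\cos\vartheta,\sin\vartheta),\]
where the constant $\mu>0$ is so small that $\|w\|\le\rho$ for $s\le3$. Write
\[(G_k(w)-G_k(0))\cdot dw=\rho^2\mu^2(P_k\,ds+R_k\,d\vartheta).\]
For a suitable fixed $\sigma$, (\ref{lin}) gives $|P_k-s|\le1/100$ and $|R_k|\le1/100$ on $1\le s\le3$. For a parameter $|t|\le1/100$, solve
\[ds/d\vartheta=(t-R_k)/P_k,\qquad s(0)=2.\]
Since $|ds/d\vartheta|<1/40$, the solution stays in $]1,3[$ on $[0,2\pi]$. It is nondecreasing for $t=1/100$ and nonincreasing for $t=-1/100$. So $s(2\pi)=2$ for some $t=t_k$. We obtain a simple closed curve $\gamma_k(\vartheta)$ with $0<\|\dot\gamma_k\|\le C\rho$ and
\[(G_k(\gamma_k)-G_k(0))\cdot\dot\gamma_k=\rho^2\mu^2t_k=c_k(U_k)/(2\pi),\]
where $U_k$ is its interior and the last equality is Green's theorem. The set $U_k$ lies in the disc of radius $\rho$ and contains the ellipse $\{s\le1\}$. Because $0$ is a Lebesgue point with $\theta(0)\neq0$, we can fix $\rho$ so small that $|\int_{U_k}\theta|$ is bounded away from zero for large $k$. By (\ref{conv}), so is $|c_k(U_k)|/\kappa_k$. Hence $\gamma_k$ or its reverse is a $\delta\kappa_k$-loop, with $\delta>0$ independent of $k$. This contradicts $\varepsilon_k\to0$, and Step 2 is proved.

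\medskip\noindent{\bf Step 3}. Let $G$ and $\kappa$ be as in the lemma, and let $\varepsilon$ be given by Step 2. Put
\[W(Q)=|c(Q)|\,|Q|^{\varepsilon-1/2}d(Q)^{-1/2},\]
with $W(Q)=0$ if $d(Q)=0$. As $|c(Q)|\le2|Q|$ and $|c(Q)|\le2d(Q)$, we have $W(Q)\le2|Q|^\varepsilon$. Also $W(Q_0)\ge\kappa/2$. Choose $Q=b+MQ_0$ with $W(Q)\ge\frac12\sup W\ge\kappa/4$. Then
\[|Q|\ge(\kappa/8)^{1/\varepsilon},\qquad|c(Q)|\ge\kappa^2|Q|/32,\]
where the second bound uses $d(Q)\ge|c(Q)|/2$. Since $W(Q')\le2W(Q)$ for all parallelograms $Q'\subset Q$, the map $G_Q/d(Q)$ satisfies the hypotheses of Step 2. It therefore has an $\varepsilon|c(Q)|/d(Q)$-loop $\gamma$. As $\|M\|\le2$, the curve $b+M\gamma$ is an $\varepsilon|c(Q)|/2$-loop of $G$. Finally, $\frac{\varepsilon}{64}\kappa^2(\kappa/8)^{1/\varepsilon}\ge\kappa^A$ for all $\kappa\le1/2$ if $A$ is large enough.
\end{proof}

If $g$ is Osgood continuous, lifts are unique. A polygonal path $\gamma$ in $Y$ then defines a bijection $T_\gamma$ from initial to final heights, whose inverse is given by the reversed path. For a two-dimensional rectangle $Q$ with sides parallel to the axes, let $T_Q$ be this map for the boundary of $Q$, traversed counterclockwise from the lower left vertex.

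Suppose that every $T_Q$ is the identity. Given $(y^0,z^0)$, lift a path from $y^0$ to $y$ that changes each coordinate in turn. The final height $\psi(y)$ does not depend on the order of the coordinates. Changing $y_i$ last shows that $\partial_i\psi=F_i(y,\psi)$. The bound on $F_i$ makes $\psi$ continuous, and hence $C^1$. So every point is on an integral surface, and Ville's axiom holds.

Thus, if Ville's axiom fails, some $T_Q$ is not the identity. We then freeze the coordinates of $y$ that are constant on $Q$, and rescale the other two so that $Q$ is a unit square. In the next lemma and in the proof of Theorem \ref{T3}, we work in this three-dimensional slice, so that $y$ and $F$ have two components.

An Osgood modulus can be far from linear at infinitely many scales. The lemma finds scales at which it is nearly linear and the failure of integrability is still visible.

\begin{lem}\label{L6}
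Let $g$ be Osgood continuous and violate Ville's axiom. There are a compact set $K$ in the slice and a neighborhood $K'$ of $K$ with the following property. For each $\varepsilon\in\,]0,1/3[$, there are arbitrarily small $r>0$, points $(y^0,z^0)\in K$, and squares $Q=y^0+rQ_0$ such that
\begin{gather}
|T_Q(z^0)-z^0|\ge r^{2+4\varepsilon},\label{hol}\\
\|F(X)-F(X')\|\le r^{-\varepsilon}(\|X-X'\|+r^3)\quad\mbox{for }X,X'\in K'.\label{lip}
\end{gather}
\end{lem}

\begin{proof}
Start with the unit square above and a height that it displaces by $\eta_0>0$. Suppose that a square $Q$ of side $2^{-j}$ displaces some height by $\eta_j>0$. Cancelling retraced edges, we can write $T_Q$ as a composition of four maps $T_\gamma^{-1}T_{Q'}T_\gamma$, where $Q'$ is a quarter of $Q$ and $\gamma$ is a path in $Q$ of length at most $C2^{-j}$. One of the four maps moves the height to which it is applied, say $z'$, by at least $\eta_j/4$. Let $\eta_{j+1}>0$ be the displacement of $T_\gamma(z')$ by the corresponding $T_{Q'}$, and continue with this square and height.

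All points on the lifts used are reached from the initial point by lifts of paths of uniformly bounded length in the unit square. They thus lie in a compact set $K$. Let $K'$ be a compact neighborhood of $K$. The distance $\delta$ between two such lifts of $\gamma$ satisfies $|\dot\delta|\le C\omega(\delta)\|\dot\gamma\|$. Hence, for a constant $C_0>0$,
\[\int_{\eta_{j+1}}^{\eta_j/4}\frac{dt}{\omega(t)}\le C_02^{-j}.\]

Put $\ell(s)=e^{-s}/\omega(e^{-s})$. It is nonincreasing by concavity, and $\int_0^\infty\ell=\infty$. Choose $s_0\ge0$ with $e^{-s_0}\le\eta_0$, and define $s_{j+1}$ by
\[\int_{s_j+\log4}^{s_{j+1}}\ell(s)\,ds=C_02^{-j}.\]
By induction, $\eta_j\ge e^{-s_j}$. The set $E=\bigcup_j[s_j+\log4,s_{j+1}]$ satisfies $\int_E\ell<\infty$.

We claim that there are arbitrarily large $S$ such that
\[\ell(S)\ge S^{-2}\quad\mbox{and}\quad|E\cap[0,S]|\le\varepsilon S.\]
Let $S_i=(2/\varepsilon)^i$. If the second inequality fails at $S_i$, then $|E\cap[S_{i-1},S_i]|\ge\varepsilon S_i/2$. So, if either inequality fails at $S_i$,
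\[S_i\ell(S_i)\le\frac1{S_i}+\frac2\varepsilon\int_{E\cap[S_{i-1},S_i]}\ell.\]
If this held for all large $i$, then $\sum_iS_i\ell(S_i)$ would be finite. So would $\int_0^\infty\ell$, because $\ell$ is nonincreasing. This proves the claim.

For such an $S$, put $j=\lfloor S/\log8\rfloor$ and $r=2^{-j}$, so that $r^3/8<e^{-S}\le r^3$. The interval $[s_0,s_j]$ is covered by $E$ and $j$ intervals of length $\log4$. Therefore
\[\min\{s_j,S\}\le s_0+j\log4+\varepsilon S.\]
For large $S$ the right-hand side is less than $S$, and so it bounds $s_j$. Thus $\eta_j\ge e^{-s_0}r^2e^{-\varepsilon S}$, which gives (\ref{hol}) for large $S$. Moreover, $\ell(S)\ge S^{-2}$ and concavity give $\omega(t)\le S^2(t+e^{-S})$ for all $t$. Since $S\le3\log(2/r)$, (\ref{lip}) follows for large $S$.
\end{proof}

\subsection{Proof of Theorem \ref{T1} and Corollary \ref{C1}}
We begin with II). Under Ville's axiom, $u^*$ has property (F$_0$). Conversely, let $u$ have this property. By Lemma \ref{L2}, $\{u>u(x)\}$ is the region above an integral surface, and this surface passes through $x$. Hence
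\begin{equation}\label{inc}
x\lhd x'\ \Rightarrow\ u(x)<u(x'),
\end{equation}
and Ville's axiom follows.

Suppose also that $g$ is Osgood continuous. By uniqueness of lifts, two integral surfaces that meet coincide. Fix $y^0\in Y$, and let $u(x)$ be the height over $y^0$ of the integral surface through $x$. For $c<0$, the sets $\{u>c\}$ and $\{u<c\}$ are the regions above and below the surface through $(y^0,c)$. So $u$ is continuous, and it has property (F$_0$) by Lemma \ref{L2}.

We turn to III). Under 1), a function with property (F$_0$) exists, and every such function is quasi-concave by Lemma \ref{L2}. Next, let $u$ be as in 2). The set $\{u>u(x)\}$ is open and convex, contains $2x$, and has a $C^1$ boundary with normal $g(x)$ at $x$. It therefore lies in $\{x'\mid g(x)\cdot x'>g(x)\cdot x\}$. This shows that $f^g\subset f^u$. The opposite inclusion follows from (\ref{inc}) and the remark after (\ref{h0}). Hence 3) holds.

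Assume 3). If $g(x)\cdot x'\le g(x)\cdot x$, then $x\succsim x'$. If the inequality is strict, then $x\succ x'$, for otherwise $x'$ would also be demanded. The weak weak axiom follows. For a sufficiently fine partition of an improving path that includes its corners, $g(x(t_{i+1}))\cdot(x(t_{i+1})-x(t_i))>0$. Thus
\begin{equation}\label{pref}
x\lhd x'\ \Rightarrow\ x'\succ x,
\end{equation}
and Ville's axiom holds.

For IV), the weak axiom and strict quasi-concavity each imply that $f^g=f^u$ is single-valued. If it is single-valued, each bundle is strictly better than every other bundle in its budget set, which gives the weak axiom. Moreover, the budget set of a point strictly between $x$ and $x'$ contains one of them, which gives strict quasi-concavity.

For I), assume the weak weak axiom, and let $V$ be a two-dimensional linear subspace that meets $\Omega$. Then $V\cap\Omega=M\mathbb{R}^2_{++}$ for a nonnegative matrix $M$ of rank two. The function $\xi\mapsto M^Tg(M\xi)$ describes a consumer of two commodities. She satisfies the weak weak axiom and, by Lemma \ref{L2}, Ville's axiom. Let $u_V$ be a utility function given by III), regarded as a function on $V\cap\Omega$.

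Define $x\succsim x'$ by $u_V(x)\ge u_V(x')$, where $V$ contains $x$ and $x'$. If they are proportional, the choice of $V$ is irrelevant. The relation is complete, and $x\succsim x'$ implies $ax\succ x'$ for all $a>1$, so the LNST condition holds. Since $g(x)\cdot x'\le g(x)\cdot x$ implies $x\succsim x'$, we have $f^g\subset f^{\succsim}$. The end of an improving segment is strictly preferred to its start, so $f^{\succsim}\subset f^g$.

Conversely, let $f^g=f^{\succsim}$ with $\succsim$ complete and LNST. If $g(x)\cdot x'\le g(x)\cdot x$, then $x\succsim x'$. So $x$ is a limit of bundles strictly preferred to $x'$, which lie outside the budget set of $x'$. Hence $g(x')\cdot x\ge g(x')\cdot x'$. This proves Theorem \ref{T1}.

For the corollary, we may assume that $\|g\|=1$. If $g$ is continuous and satisfies both axioms, put $\bar u(x)=\inf_{a>1}u^*(ax)$. This function is upper semi-continuous, since $\bar u(x')\le u^*(ax)$ whenever $x'\ll ax$. If $x\lhd x'$, then $ax\lhd x'$ for some $a>1$, so $\bar u(x)<u^*(x')\le\bar u(x')$. By IV) and Lemma \ref{L1}, each $x$ maximizes $\bar u$ on its budget set. As before, $f^{\bar u}\subset f^g$, and so $f^{\bar u}=f^g$.

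Conversely, let $f^g=f^{\succsim}$ for an upper semi-continuous weak order. Suppose that $x_k\to x$ and $g(x_k)\to p$. If $p\cdot w<p\cdot x$, then $x_k\succsim w$ for large $k$, and so $x\succsim w$. Put $q=p+g(x)$. If $q\cdot w\le q\cdot x$, then either $p\cdot w<p\cdot x$ or $g(x)\cdot w\le g(x)\cdot x$, and in both cases $x\succsim w$. Hence $x\in f^g(q,q\cdot x)$, which forces $p=g(x)$. So $g$ is continuous, and III) applies. \qed

\subsection{Proof of Theorem \ref{T2}}
If both axioms hold, the weak axiom holds by IV) of Theorem \ref{T1}, and Lemma \ref{L3} gives all three kinds of stability. Conversely, compact stability implies Ville's axiom by i) of Lemma \ref{L4}. Local stability then implies the weak weak axiom by iii) of that lemma, applied to $h_0$. \qed

\subsection{Proof of Theorem \ref{T3}}
Apply Lemma \ref{L6} with $\varepsilon=1/(20A)$, and put $L=r^{-\varepsilon}$. Constants below do not depend on $r$, which is taken sufficiently small. Let $F^0=F(y^0,z^0)$ and $\lambda(y)=z^0+F^0\cdot(y-y^0)$. For $w\in[-1,2]^2$, define
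\[X(w)=(y^0+rw,\lambda(y^0+rw)),\qquad G^0(w)=\frac{F(X(w))-F^0}{r}.\]
By (\ref{lip}), $\|G^0(w)-G^0(w')\|\le CL(\|w-w'\|+r^2)$.

We first estimate the circulation of $G^0$. Along the lift of $\partial Q$ from $z^0$, we have $|z-z^0|\le Cr$. Hence $\|F-F^0\|\le CLr$ there, and so $|z-\lambda(y)|\le CLr^2$. By (\ref{lip}), replacing $z$ with $\lambda(y)$ changes $F$ by at most $CL^2r^2$. Since $T_Q(z^0)-z^0=\oint F\cdot dy$, (\ref{hol}) gives
\begin{equation}\label{circ}
\Big|\oint_{\partial Q_0}G^0\cdot dw\Big|\ge r^{4\varepsilon}-CL^2r.
\end{equation}

Next, let $X(w,w')$ be the point over $y^0+rw'$ in the budget hyperplane of $X(w)$. Its distance from $X(w')$ is at most $CLr^2$, and so
\begin{equation}\label{tilt}
\|F(X(w,w'))-F(X(w'))\|\le CL^2r^2.
\end{equation}
By (\ref{id}) and the weak weak axiom, $(F(X(w,w'))-F(X(w)))\cdot(w'-w)\ge0$. Therefore
\[(G^0(w')-G^0(w))\cdot(w'-w)\ge-CL^2r\|w'-w\|.\]
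It follows that, on every line with unit direction $v$, the function $G^0\cdot v$ is within $CL^2r$ of a nondecreasing function, namely its running maximum.

Let $G^1$ be the convolution of $G^0$ with a standard nonnegative mollifier of radius $\sqrt r$. The gradient of the mollifier has $L^1$ norm $C/\sqrt r$. Hence $v^TDG^1v\ge-C_1L^2\sqrt r$ on $Q_0$ for all unit vectors $v$ and some constant $C_1$. So
\[G(w)=G^1(w)+C_1L^2\sqrt r\,w\]
is smooth and monotone on $Q_0$. It is $C_2L$-Lipschitz for some $C_2\ge1$, and
\[\|G-G^0\|\le CL^2\sqrt r\le Cr^{2/5}.\]
By (\ref{circ}), the circulation of $G/(C_2L)$ has absolute value at least $r^{6\varepsilon}$. Since $6\varepsilon A=3/10$, Lemma \ref{L5} gives an $r^{3/10}$-loop $\gamma$ of this map, and hence of $G$. Let $w^*$ be the corresponding point.

The closed curve $(y(t),z(t))=X(w^*,\gamma(t))$ lies in a two-dimensional plane inside the budget hyperplane of $X(w^*)$. By (\ref{tilt}),
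\begin{align*}
\dot z-F(y,z)\cdot\dot y&=r\big(F(X(w^*))-F(X(w^*,\gamma))\big)\cdot\dot\gamma\\
&\ge r^2\big(r^{3/10}-Cr^{2/5}\big)\|\dot\gamma\|>0.
\end{align*}
It is therefore a Ville curve. \qed

\subsection{Proof of Proposition \ref{P1}}
For I), Fact \ref{F3} gives a point $x$ of differentiability at which the $3$-form $\Theta=g\wedge dg$ is not zero. For $p\neq0$, it vanishes on $p^\perp$ if and only if $p\wedge\Theta=0$. As $n\ge4$, this equation defines a proper subspace. Choose $p\gg0$ outside this subspace, as near $g(x)$ as we like. There are then $v_1,v_2,v_3\in p^\perp$ such that $g(x)\cdot v_1=g(x)\cdot v_2=0$, $g(x)\cdot v_3=1$, and
\[\mu=\tfrac12\big(v_2^TDg(x)v_1-v_1^TDg(x)v_2\big)>0.\]
Let $e(t)=v_1\cos t+v_2\sin t$. The mean of $\dot e^TDg(x)e$ is $\mu$, so there is a $2\pi$-periodic function $b$ with $\dot b=\mu-\dot e^TDg(x)e$. The closed curve $\gamma=x+\rho e+\rho^2bv_3$ satisfies $g(\gamma)\cdot\dot\gamma=\rho^2\mu+o(\rho^2)$ uniformly in $t$. For small $\rho$, it is a Ville curve in $H(p,p\cdot x)$.

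If $f^g$ is single-valued, the continuous map $x\mapsto g(x)/(g(x)\cdot x)$ is injective. Its image is open by invariance of domain. So $(p,p\cdot x)$ is in the domain of $f^g$ when $p$ is near $g(x)$.

For II), $g\wedge dg$ vanishes nowhere, so Ville's axiom fails. On a plane parallel to the third axis, $g\cdot dx$ is exact, and there is no Ville curve. On a plane $x_3=b-a_1x_1-a_2x_2$, put $\xi=x_1-a_2/2$ and $\eta=x_2-a_1$. Then $g\cdot dx=\eta\,d\xi+2\xi\,d\eta$, and $d(\xi\eta|\eta|)=|\eta|\,g\cdot dx$. Integrating along a Ville curve in this plane would give $\eta\equiv0$. But then $g\cdot\dot x\equiv0$, a contradiction. \qed

\subsection{Proof of Theorem \ref{T4}}
The axioms imply all three kinds of stability, by Theorem \ref{T1} and Lemma \ref{L3}. For the converses, compact stability and Lemma \ref{L4} show that
\begin{equation}\label{none}
\mbox{no $H(p,m)$ with $(p,m)$ in the domain contains a Ville curve.}
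\end{equation}
By Theorem \ref{T3}, it remains to prove the weak weak axiom. In II), it follows from Lyapunov stability, by i) of Lemma \ref{L1} and ii) of Lemma \ref{L4}. In I) with $n\neq3$, Ville's axiom holds by Lemma \ref{L2} or Proposition \ref{P1}, and iii) of Lemma \ref{L4} applies.

So let $n=3$, let $g$ be locally Lipschitz, and suppose that the weak weak axiom fails. We find a balanced process that is not locally stable, in three steps.

\medskip\noindent{\bf Step 1}. The segment in i) of Lemma \ref{L1} is not vertical in the coordinates $(y,z)$. Rotate $y$ so that the segment projects to the direction of the first axis. For $\xi=(\xi_1,\xi_2,\xi_3)$, consider the line $s\mapsto(s,\xi_1,\xi_2s+\xi_3)$, and put
\[\phi_\xi(s)=\xi_2-F_1(s,\xi_1,\xi_2s+\xi_3).\]
Moving to the right on this line is improving where $\phi_\xi>0$, and moving to the left is improving where $\phi_\xi<0$. For an open set of $\xi$, a negative value of $\phi_\xi$ precedes a positive one.

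Let $\mathcal D=\partial_1F_1+F_1\partial_zF_1$. By the theorems of Rademacher and Fubini, for almost every $\xi$ we have $\phi_\xi'=-\mathcal D-\phi_\xi\partial_zF_1$ almost everywhere on the line. If $\mathcal D\ge0$ almost everywhere, then $\phi_\xi\exp(\int\partial_zF_1\,ds)$ is nonincreasing for almost every $\xi$, which is impossible. So $\mathcal D<0$ on a set of points of differentiability that has positive measure.

\medskip\noindent{\bf Step 2}. For $X=(y,z)$, let $\Lambda(X)=(y_2,F_1(X),z-y_1F_1(X))$. This line passes through $X$, and $\phi_{\Lambda(X)}(y_1)=0$. At a point of differentiability, $\phi'_{\Lambda(X)}(y_1)=-\mathcal D(X)$, and the Jacobian of $\Lambda$ has absolute value $|\mathcal D(X)|$. By a countable decomposition, we find $c,\rho>0$ and a compact set $E\subset\{\mathcal D<0\}$, of positive measure and of diameter less than $\rho$, such that
\begin{equation}\label{good}
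(s-y_1)\phi_{\Lambda(X)}(s)\ge c(s-y_1)^2\quad\mbox{for }X\in E,\ |s-y_1|\le2\rho,
\end{equation}
and all these segments lie in the domain. The compact set $K=\Lambda(E)$ has positive measure by the area formula. For $X,X'\in E$,
\[c|y_1'-y_1|\le|\phi_{\Lambda(X)}(y_1')-\phi_{\Lambda(X')}(y_1')|\le C\|\Lambda(X)-\Lambda(X')\|.\]
So $\Lambda:E\to K$ has a Lipschitz inverse, and $V(\xi)=(1,0,F_2(\Lambda^{-1}\xi))$ is Lipschitz on $K$. The lines $\xi+tV(\xi)$ lie in the budget plane of $\Lambda^{-1}\xi$.

For small $t>0$, the maps $\xi\mapsto\xi\pm tV(\xi)$ shrink distances by at most a factor of two. So the set of $\xi\in K$ that either map sends outside $K$ has measure at most a constant times $|\{0<\operatorname{dist}(\cdot,K)\le Ct\}|$, which tends to zero with $t$. Hence, for each small $t$, there is $\xi=\Lambda(X)$ with $X\in E$ such that both $\xi\pm tV(\xi)$ are in $K$.

\medskip\noindent{\bf Step 3}. In the budget plane $H$ of this $X=(y,z)$, let $R$ be the region over $[y_1-\rho,y_1+\rho]\times[y_2-t,y_2+t]$. Let $w_\pm$ be the points of the line $\xi$ with $s=y_1\pm2\rho$. By (\ref{good}), $[X,w_\pm]$ are escape segments. If $t$ is small, uniformly in $X\in E$, the segment from any point of the right side of $R$ to $w_+$ is improving, and likewise for the left side and $w_-$. The other two sides lie on lines in $K$. By (\ref{good}), from all but one point of each of them, an improving segment leads to a corner, unless the point is itself a corner. Thus, from all but two points of $\partial R$, an improving path in $H$ leads to $w_+$ or $w_-$.

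The sets reachable from $w_+$ and from $w_-$ by improving paths in $H$ are open in $H$. If both met $\partial R$, each of $w_+,w_-$ would lead to one of $w_+,w_-$. This would give a Ville curve in $H$, contrary to (\ref{none}). So from one of them, say $w_+$, no improving path in $H$ reaches $R$. Take the process in ii) of Lemma \ref{L4} for $[X,w_+]$. Its solutions are unique. Those starting on the segment, however near $X$, reach $w_+$ and never return to $R$. So the process is not locally stable. \qed

\subsection{Proof of Theorem \ref{T5}}
Put $u_0(x)=x_n+\sum_{i<n}\log x_i$.

For I), choose $n+1$ affinely independent points on the surface $\{u_0=0\}$ over the cube $]0,1[^{n-1}$. This is possible because the surface is the graph of a strictly convex function. Choose disjoint closed balls about these points, so small that no hyperplane meets all of them. Let $\Gamma$ be a smooth simple closed curve in the cube through their projections. Let $N$ be a thin open tubular neighborhood of $\Gamma$, with closure in the cube. Let $\vartheta:N\to\mathbb{R}/\mathbb{Z}$ give the parameter of the nearest point of $\Gamma$, and let $\alpha$ be a smooth compactly supported vector field equal to $\nabla\vartheta$ on $N$.

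For II), let $N$ be an open ball with closure in the cube, and let $\alpha=0$. In both cases, take a smooth $\beta\ge0$ on $\mathbb{R}^{n-1}$ with $\{\beta>0\}=N$. Constants below do not depend on the small parameter $\varepsilon\in\,]0,1[$.

\medskip\noindent{\bf Step 1: the construction}. The modulus $\omega_1(r)=\min\{\omega(r),\sqrt r\}$ is not Osgood. Let $\zeta$ be the inverse of $s\mapsto\int_0^sdr/\omega_1(r)$. Then $\zeta'=\omega_1(\zeta)$. This derivative is $1$-Lipschitz, because $\omega_1'(r)\omega_1(r)\le\omega_1(r)^2/r\le1$ almost everywhere. Put
\[b=\varepsilon\,\zeta\circ\beta,\qquad\omega_\varepsilon(r)=\varepsilon\,\omega_1(r/\varepsilon)\le\min\{\omega(r),\sqrt{\varepsilon r}\}.\]
Then $\{b>0\}=N$ and $\nabla b=\omega_\varepsilon(b)\nabla\beta$. Moreover, $b$, $\|\nabla b\|$, and the Lipschitz constant of $\nabla b$ are at most $C\varepsilon$.

For $\xi\in\mathbb{R}^{n-1}$ and $a\in\mathbb{R}$, let $\tau(\xi,a)$ be $0$ if $a\le0$, be $a/b(\xi)$ if $0<a<b(\xi)$, and be $1$ otherwise. Define
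\begin{equation}\label{K}
K(\xi,a)=\tau\nabla b+b\tau(1-\tau)\alpha,\qquad g(x)=\nabla u_0(x)-(K(\tilde x,u_0(x)),0).
\end{equation}
Since $\|K\|\le C\varepsilon$ and $K=0$ for $\xi\notin N$, we have $g\gg0$ for small $\varepsilon$.

\medskip\noindent{\bf Step 2: the modulus}. If $b(\xi)>0$, changing $a$ by $\delta$ changes $\tau$ by at most $\min\{1,\delta/b\}$. By concavity, $\min\{1,\delta/b\}\,\omega_\varepsilon(b)\le\omega_\varepsilon(\delta)$. So $K$ changes by at most $C(\omega_\varepsilon(\delta)+\delta)$. This is trivially true if $b(\xi)=0$.

Now take $(\xi,a)$ and $(\xi',a')$, and put
\[d=\|\xi'-\xi\|,\qquad e=|a'-a-K(\xi,a)\cdot(\xi'-\xi)|.\]
Along $\xi(s)=\xi+s(\xi'-\xi)$, solve $\dot\tau=\tau(1-\tau)\alpha\cdot\dot\xi$ from $\tau(0)=\tau(\xi,a)$. Put $a(s)=\tau(s)b(\xi(s))+a-\tau(0)b(\xi)$. In each of the three cases in the definition of $\tau$, the value $K(\xi(s),a(s))$ is given by (\ref{K}) with $\tau=\tau(s)$; here we use that $\nabla b=0$ where $b=0$. Hence $\dot a=K\cdot\dot\xi$, and $K$ varies by at most $C\varepsilon d$ along this curve. Thus $|a(1)-a'|\le e+C\varepsilon d^2$, and
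\begin{equation}\label{est}
\|K(\xi',a')-K(\xi,a)\|\le C\big(\varepsilon d+\omega_\varepsilon(e+d^2)+e+d^2\big).
\end{equation}
In particular, $g$ has modulus $\omega$.

\medskip\noindent{\bf Step 3: the weak axiom}. Let $v\neq0$ and $g(x)\cdot v=0$. Then $\tilde v\neq0$. For $\phi(s)=g(x+sv)\cdot v$,
\[\phi(s)=-s\sum_{i<n}\frac{v_i^2}{x_i^2}-\big(K(\tilde x+s\tilde v,u_0(x+sv))-K(\tilde x,u_0(x))\big)\cdot\tilde v+o(s).\]
If $\tilde x\notin\bar N$, the middle term is zero for small $s$. If $\tilde x\in\bar N$, the sum is at least $\|\tilde v\|^2$, and we apply (\ref{est}). Since $K\cdot\tilde v=\nabla u_0\cdot v$ at $x$, we have $e\le Cs^2\|\tilde v\|^2$ for small $s$. So the middle term has absolute value at most $C\sqrt\varepsilon|s|\|\tilde v\|^2+o(s)$. For small $\varepsilon$, it follows that $s\phi(s)<0$ for all small $s\neq0$.

Thus, along any line, $g\cdot v$ passes strictly from positive to negative at each of its zeros. So $g(x)\cdot v\le0$ implies $g(x+v)\cdot v<0$, which is the weak axiom.

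\medskip\noindent{\bf Step 4: the Ville curves}. On $\{u_0=c\}$ with $c\le0$, we have $g=\nabla u_0$. On $\{u_0-b=c\}$ with $c\ge0$, we have $g=\nabla(u_0-b)$. An improving path can cross such a level set only upward, so a Ville curve meets none of them. Hence every Ville curve lies in $R=\{0<u_0<b\}$. In this region,
\begin{equation}\label{form}
g\cdot dx=b\tau(1-\tau)\Big(d\log\frac{\tau}{1-\tau}-\alpha\cdot d\tilde x\Big).
\end{equation}

In case I), the curve over $\Gamma$ with $\tau=1/2$, traversed so that $\vartheta$ decreases, is a Ville curve. By Theorem \ref{T1}, $f^g\neq f^{\succsim}$ for every weak order. On the other hand, (\ref{form}) shows that $\oint d\vartheta<0$ on every Ville curve, so $\vartheta$ takes every value on it. If $N$ is thin enough, and then $\varepsilon$ is small enough, the curve meets all $n+1$ balls chosen above. It is therefore contained in no hyperplane, and its diameter is bounded below by a positive constant. By Lemma \ref{L3}, every balanced process is stable in all three senses.

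In case II), $\tau$ increases strictly along improving paths in $R$, so Ville's axiom holds. Let $\xi(s)$, $0\le s\le1$, run along a radius of $N$ from the boundary to the center. Define two paths $x^\pm(s)$ over $\xi(s)$ by
\[u_0(x^\pm(s))=\Big(\frac12\pm\frac{1-s}{4}\Big)b(\xi(s)).\]
They have the same endpoints $x^0$ and $x^1$. By (\ref{form}), away from $s=0$, the path $x^-$ is improving and so is the reverse of $x^+$. If $f^g=f^{\succsim}$ for a continuous weak order, then (\ref{pref}) and continuity give
\[x^1\succ x^-(1/2)\succsim x^0\succsim x^+(1/2)\succ x^1,\]
a contradiction. \qed

\medskip
The reverse of $x^+$ followed by $x^-$ is a closed curve with $g\cdot\dot x>0$ except at the corner $x^0$, although this consumer maximizes a utility function by Theorem \ref{T1}. This is why our definition of a Ville curve includes the one-sided derivatives.

\section*{References}
\begin{description}
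\item{[1]} Alberti, G., Ambrosio, L.: A geometrical approach to monotone functions in $\mathbb{R}^n$. Math. Z. 230, 259--316 (1999)
\item{[2]} Aussel, D., Corvellec, J.-N., Lassonde, M.: Subdifferential characterization of quasiconvexity and convexity. J. Convex Anal. 1, 195--201 (1994)
\item{[3]} Crouzeix, J.-P., Eberhard, A., Ralph, D.: Convex level sets integration. J. Optim. Theory Appl. 171, 865--886 (2016)
\item{[4]} De Pascale, L., Pegon, P.: A Rockafellar theorem for cyclically quasi-monotone maps: the regular non-vanishing case. arXiv:2507.09437 (2025, revised 2026)
\item{[5]} De Pascale, L., Pegon, P.: The quasi-convex Rockafellar theorem. arXiv:2610.20542 (2026)
\item{[6]} Hartman, P.: Ordinary Differential Equations. Wiley, New York (1964)
\item{[7]} Hosoya, Y.: The relationship between consumer theories with and without utility maximization. arXiv:2404.10931 (2024)
\item{[8]} Hurwicz, L., Richter, M. K.: Ville axioms and consumer theory. Econometrica 47, 603--620 (1979)
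\item{[9]} Mas-Colell, A.: The recoverability of consumers' preferences from market demand behavior. Econometrica 45, 1409--1430 (1977)
\item{[10]} Mignot, F.: Contr\^ole dans les in\'equations variationelles elliptiques. J. Funct. Anal. 22, 130--185 (1976)
\item{[11]} Minty, G. J.: Monotone (nonlinear) operators in Hilbert space. Duke Math. J. 29, 341--346 (1962)
\item{[12]} Novikov, S. P.: Topology of foliations. Trans. Moscow Math. Soc. 14, 268--304 (1965)
\item{[13]} Rader, T.: The existence of a utility function to represent preferences. Rev. Econ. Stud. 30, 229--232 (1963)
\item{[14]} Reny, P. J.: A characterization of rationalizable consumer behavior. Econometrica 83, 175--192 (2015)
\item{[15]} Ville, J.: Sur les conditions d'existence d'une oph\'elimit\'e totale et d'un indice du niveau des prix. Annales de l'Universit\'e de Lyon, Sec. A(3), 32--39 (1946)
\item{[16]} Yao, L.: The Frobenius theorem for log-Lipschitz subbundles. arXiv:2004.07288 (2020)
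\end{description}

\end{document}
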